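# An elementary proof that the Willmore flow of Hopf tori converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmedou and Jakob proved that the Willmore flow of any finitely covered Hopf torus in $\mathbb S^3$ exists for all time and converges smoothly modulo reparametrization. We give a short proof that uses no Łojasiewicz–Simon theory and quotes no result on the elastic flow. The key step rests on Gronwall's lemma, Taylor's formula, the sign of one explicit integral and the irrationality of $\sqrt2$. The proof also shows that the convergence is always exponential and needs no reparametrization.

## 1. Introduction

Let $\mathbb S^3$ be the unit quaternions, $\mathbb S^2$ the unit imaginary quaternions, and $\pi(q)=q^{-1}iq$ the Hopf map. Let $F$ be an immersion of a closed surface into $\mathbb S^3$, with unit normal $\nu$, mean curvature $H$ (the trace) and trace-free second fundamental form $A^\circ$. The Willmore energy and its $L^2$-gradient are
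$$
\mathcal W(F)=\int\Big(1+\frac{H^2}4\Big)d\mu,\qquad \nabla\mathcal W(F)=\tfrac12\big(\Delta H+|A^\circ|^2H\big)\nu .
$$
The Willmore flow is $\partial_tF=-\nabla \mathcal W(F)$.

A *closed curve* is a smooth immersion $\gamma$ of the circle $B=\mathbb R/\mathbb Z$ into $\mathbb S^2$. It may be multiply covered. With geodesic curvature $k$ and arclength $s$, its elastic energy and its Hopf torus are
$$
\mathcal E(\gamma)=\int(1+k^2)\,ds,\qquad M_\gamma=\{(x,q)\in B\times\mathbb S^3:\gamma(x)=\pi(q)\},\qquad X_\gamma(x,q)=q .
$$

**Theorem 1.** *Let $\Sigma$ be a torus and $F_0:\Sigma\to\mathbb S^3$ a smooth immersion with $\pi\circ F_0=\gamma_0\circ u_0$, where $u_0:\Sigma\to B$ is a submersion and $\gamma_0$ is a closed curve. Let $d$ be the degree of the covering $(u_0,F_0):\Sigma\to M_{\gamma_0}$, and let $F_t$ be the maximal Willmore flow starting at $F_0$.*

*(i) The flow exists for all $t\ge0$. There is a smooth family of closed curves $\gamma_t$ with $\partial_t\gamma_t=-4\nabla\mathcal E(\gamma_t)$ such that $Q_t=(u_0,F_t)$ is a $d$-sheeted covering $\Sigma\to M_{\gamma_t}$. Thus*
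$$
F_t=X_{\gamma_t}\circ Q_t,\qquad \#F_t^{-1}(z)=d\,\#\gamma_t^{-1}(\pi(z))\quad\text{for all }z\in\mathbb S^3. \tag{1}
$$

*(ii) There are a closed curve $\gamma_\infty$ critical for $\mathcal E$, a $d$-sheeted covering $Q_\infty:\Sigma\to M_{\gamma_\infty}$, and $c>0$ such that the Hopf immersion $F_\infty=X_{\gamma_\infty}\circ Q_\infty$ satisfies*
$$
\|F_t-F_\infty\|_{C^m(\Sigma)}+\|\gamma_t-\gamma_\infty\|_{C^m(B)}\le C_me^{-ct}\quad\text{for every }m .
$$
*The immersion $F_\infty$ is Willmore, and $\lim_{t\to\infty}\mathcal W(F_t)=\mathcal W(F_\infty)=d\pi\,\mathcal E(\gamma_\infty)$.*

This contains the main theorem of Ahmedou and Jakob [1, Theorem 1.1]. There, (ii) asserts that $F_t\circ\Psi_t$ converges for some diffeomorphisms $\Psi_t$. Here $\Psi_t=\mathrm{id}$.

### Previous results

Pinkall [12] related $\mathcal W$ on Hopf tori to $\mathcal E$. Dall'Acqua, Laux, Lin, Pozzi and Spener [3] proved global existence and subconvergence for the elastic flow on $\mathbb S^2$, extending work of Dziuk, Kuwert and Schätzle [4]. Pozzetta [13] proved its full convergence modulo reparametrization; see [11] for a concise Euclidean version. Jakob [5, 6] proved global existence and subconvergence for simply parametrized Hopf tori, and full convergence below energy $4\pi^2$.

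The theorem for all energies and all covers is due to [1]. That paper obtains an exponential rate when $\gamma_\infty$ is a covered great circle. For other limits its rate depends on an undetermined Łojasiewicz exponent.

The proofs of full convergence in [1, 5, 11, 13] all use the Łojasiewicz–Simon inequality, as does the recent treatment of the Möbius-invariant flow in [2]. That route needs normal graph charts, analyticity of the energy on a Sobolev space, the Fredholm property of the Hessian, and a reduction to Łojasiewicz's theorem on analytic functions. A trapping argument then keeps the flow near the limit. To pass from curves to surfaces, [1] also uses moving period lattices and several time-dependent reparametrizations.

### What is new

1. **A direct gradient inequality.** Proposition 3 bounds the energy gap by the square of the gradient, using an ODE comparison. It replaces all the Łojasiewicz–Simon theory, and no second variation is computed. It applies along any sequence of times tending to infinity, so no trapping argument is needed.
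2. **No lifting construction.** In its original parametrization the surface obeys the pointwise equation $\partial_tq=-2g\,qT$ of (6), which we integrate. The covering is a single map that does not depend on time.
3. **A stronger conclusion.** Convergence is exponential for every initial datum and holds without reparametrization.

Lemma 2 is Pinkall's computation (see also [1, 5]), and Lemma 4 follows the interpolation method of [4]. The solutions of the elastica equation go back to Langer and Singer [8, 9]. Jakob used elliptic integrals to show that their energy per period increases with the amplitude, in order to estimate critical values (see [6, §2]). Our observation is that the nonvanishing of its derivative forces convergence. We prove all of these facts in the form we need.

### What is assumed

The only PDE theorem we quote is local well-posedness, which the statement of Theorem 1 already presupposes:

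> Every smooth immersion of a closed surface into $\mathbb S^3$ is the initial value of a smooth Willmore flow on some time interval. Two such flows agree on their common interval.

This is classical. For normal graphs the flow is a scalar quasilinear parabolic equation, covered by [10]. Uniqueness also follows from [7, Proposition 1.1], because the Willmore gradients in $\mathbb S^3$ and $\mathbb R^4$ agree: $A^\circ$ is the same, and the mean curvature vectors differ by the parallel normal field $-2F$, which is orthogonal to $A^\circ$.

## 2. Reduction to curves

For a curve $\gamma$ put $T=\gamma_s$, $n=\gamma\times T$ and $v=|\gamma_x|$. The Frenet equations are
$$
\gamma_s=T,\qquad T_s=-\gamma+kn,\qquad n_s=-kT. \tag{2}
$$
Under a variation $\dot\gamma=Vn$ they give $\dot v=-kVv$ and $\dot k=V_{ss}+(1+k^2)V$. Hence
$$
\nabla\mathcal E(\gamma)=g\,n,\qquad g:=2k_{ss}+k^3+k. \tag{3}
$$
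We write $\|\cdot\|$ for the norm of $L^2(ds)$ and $L$ for the length. On a closed curve $T$ has mean zero and $\|T_s\|^2=\mathcal E$. Wirtinger's inequality therefore gives the first of the bounds
$$
4\pi^2/\mathcal E\le L\le\mathcal E. \tag{4}
$$

A principal circle bundle over a circle is trivial, so every closed curve is $\gamma=\pi\circ q$ for some smooth $q:B\to\mathbb S^3$. On $\mathbb T=(\mathbb R/2\pi\mathbb Z)\times B$ put
$$
X(\varphi,x)=e^{i\varphi}q(x).
$$
The kernel of $D\pi$ is spanned by $X_\varphi=iX$, so a map of this form is an immersion exactly when $\pi\circ q$ is. The map $(\varphi,x)\mapsto(x,X(\varphi,x))$ is a diffeomorphism $\mathbb T\to M_\gamma$ that identifies $X$ with $X_\gamma$.

**Lemma 2.** *We have $\mathcal W(X)=\pi\mathcal E(\gamma)$ and $\nabla\mathcal W(X)=2g\,XT$, where $XT$ is the quaternion product.*

*Proof.* We have $iX=X\gamma$, $\gamma T=n$ and $nT=-\gamma$. For imaginary $\xi$, $D\pi_X(X\xi)=\gamma\xi-\xi\gamma=2\gamma\times\xi$. So $e_1=-Xn$ and $e_2=X\gamma$ form an orthonormal tangent frame with $D\pi(e_1)=2T$ and $D\pi(e_2)=0$, and $\nu=XT$ is a unit normal.

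On functions of $x$, $e_1$ acts as $2\partial_s$ and $e_2$ acts as $0$. By (2),
$$
\partial_{e_1}\nu=-XnT+2X(kn-\gamma)=-2k\,e_1-e_2,\qquad \partial_{e_2}\nu=X\gamma T=-e_1 .
$$
Thus $H=2k$ and $|A^\circ|^2=2(1+k^2)$. With $\omega=\langle q_s,iq\rangle$ we have $X_\varphi=e_2$ and $X_s=\frac12e_1+\omega e_2$. The induced metric is therefore Euclidean in the local coordinates
$$
\Big(\varphi+\int\omega\,ds,\ \ s/2\Big). \tag{5}
$$
Hence $d\mu=\frac12d\varphi\,ds$ and $\Delta k=4k_{ss}$, and both formulas follow. ∎

Choose $X_0=e^{i\varphi}q_0$ over $\gamma_0$. The map $(u_0,F_0)$ is an immersion between closed connected surfaces, so it is indeed a finite covering. Identifying $M_{\gamma_0}$ with $\mathbb T$, we get $F_0=X_0\circ P$, where $P:\Sigma\to\mathbb T$ is a $d$-sheeted covering with second component $u_0$.

Let $X_t$, $0\le t<t_{\max}$, be the maximal Willmore flow starting at $X_0$. Then $X_t\circ P$ is a Willmore flow starting at $F_0$, so it suffices to study $X_t$.

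For each $\alpha$, the flows $e^{i\alpha}X_t(\varphi,x)$ and $X_t(\varphi+\alpha,x)$ have the same initial value, so they coincide. Thus $X_t=e^{i\varphi}q_t(x)$, and $\gamma_t=\pi\circ q_t$ is a closed curve. By Lemma 2,
$$
\partial_tq=-2g\,qT,\qquad \partial_t\gamma=-4g\,n. \tag{6}
$$
The variation formulas with $V=-4g$ give
$$
\partial_tv=4kg\,v,\qquad \partial_t\partial_s=\partial_s\partial_t-4kg\,\partial_s,\qquad \partial_tk=-4g_{ss}-4(1+k^2)g, \tag{7}
$$
and $\frac d{dt}\mathcal E(\gamma_t)=-4\|g\|^2$. In particular $\|k\|$ stays bounded, and by (4) the length stays between two positive constants.

## 3. The gradient inequality

**Proposition 3.** *Let $\gamma_j$ be closed curves with uniformly bounded curvature such that $\mathcal E(\gamma_j)\to E_*<\infty$ and $\varepsilon_j:=\|g_j\|\to0$. Then, along a subsequence,*
$$
\mathcal E(\gamma_j)-E_*=O(\varepsilon_j^2).
$$

The idea is to compare $\gamma_j$ with an exact solution of $g=0$, which need not close up. Changing a nonzero amplitude of that solution changes its energy per period to first order. But among closed curves near a critical one, the energy changes only to second order. This determines the amplitude up to $O(\varepsilon_j)$.

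### The exact solutions

For $a\in\mathbb R$ define $\psi(s)$ by
$$
\psi'=\tfrac12\sqrt D,\qquad \psi(0)=0,\qquad\text{where } D=2+a^2(1+\cos^2\psi),
$$
and put $\kappa_a=a\cos\psi$. Then
$$
\kappa_a'=-\tfrac12a\sqrt D\sin\psi,\qquad \kappa_a''=-\tfrac14a\cos\psi\,(D-a^2\sin^2\psi)=-\tfrac12(\kappa_a+\kappa_a^3).
$$
So $\kappa_a$ solves $2\kappa''+\kappa^3+\kappa=0$ with $\kappa(0)=a$ and $\kappa'(0)=0$.

While $\psi$ increases by $2\pi$, the length and the energy $\int(1+\kappa_a^2)\,ds$ increase by
$$
\ell(a)=\int_0^{2\pi}\frac{2\,d\psi}{\sqrt D},\qquad w(a)=\int_0^{2\pi}\frac{2(1+a^2\cos^2\psi)}{\sqrt D}\,d\psi .
$$
Both are smooth in $a$. We need two facts:
$$
\ell(0)=2\sqrt2\,\pi,\qquad\qquad w'(a)\ne0\quad\text{for }a\neq0. \tag{8}
$$
The first is immediate. For the second, differentiate and use the identity $(1+a^2\cos^2\psi)(1+\cos^2\psi)=D\cos^2\psi+\sin^2\psi$. Since $2+a^2\le D\le2+2a^2<(2+a^2)^3$, we get
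$$
\frac{w'(a)}{2a}=\int_0^{2\pi}\Big(\frac{\cos^2\psi}{D^{1/2}}-\frac{\sin^2\psi}{D^{3/2}}\Big)d\psi\ \ge\ \frac{\pi}{(2+2a^2)^{1/2}}-\frac{\pi}{(2+a^2)^{3/2}}>0 .
$$

Fix a positively oriented orthonormal frame. Let $\eta_a:\mathbb R\to\mathbb S^2$ be the unit-speed curve with curvature $\kappa_a$ whose Frenet frame $(\gamma,T,n)$ at $s=0$ is this frame. Let $y_a(s)$ be the vector $(\gamma,T,n,k,k_s)$ of $\eta_a$. It is smooth in $(a,s)$.

### Proof of Proposition 3

Parametrize $\gamma_j$ by arclength, starting at a maximum of its curvature, and rotate it so that its initial frame is the fixed one. We drop the index $j$ and put $a=k(0)$. Note that $k_s(0)=0$.

By the hypotheses and (4), we may pass to a subsequence with $a\to a_*$ and $L\to L_*\in(0,\infty)$. Then
$$
\delta:=\varepsilon+|a-a_*|+|L-L_*|\to0 .
$$
All estimates below hold for large $j$, with constants independent of $j$.

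**Step 1: comparison.** Let $y=(\gamma,T,n,k,k_s)$. The vectors $y$ and $y_a$ have the same initial value. By (2) and (3) they solve the same autonomous first-order system, apart from the forcing term $g/2$ in the last equation for $y$. The system is Lipschitz where $\gamma,T,n,k$ are bounded, and $\int|g|\,ds\le\sqrt L\,\varepsilon$. Gronwall's lemma gives
$$
\sup_{[0,L]}|y-y_a|=O(\varepsilon). \tag{9}
$$
Since $y(L)=y(0)$, it follows that
$$
y_a(L)=y_a(0)+O(\varepsilon). \tag{10}
$$
The last two components of (10) give $a\,(e^{i\psi(L)}-1)=O(\varepsilon)$. We have $\psi'\ge1/\sqrt2$, and $\psi(N\ell(a))=2\pi N$ for all integers $N$. Therefore
$$
|a|\cdot\operatorname{dist}\big(L,\ \ell(a)\mathbb Z\big)=O(\varepsilon). \tag{11}
$$

**Step 2: the energy gap is $O(\delta^2)$.** In the limit, (10) becomes $y_{a_*}(L_*)=y_{a_*}(0)$, so $y_{a_*}$ is $L_*$-periodic. Thus $\sigma_*(x)=\eta_{a_*}(L_*x)$ is a closed curve, and it is critical by (3). By (9) and (2), the closed curve $\sigma(x)=\gamma(Lx)$ satisfies $\|\sigma-\sigma_*\|_{C^2(B)}=O(\delta)$.

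For $0\le\lambda\le1$ put $\sigma_\lambda=\sigma_*+\lambda(\sigma-\sigma_*)$ and $f(\lambda)=\mathcal E(\sigma_\lambda/|\sigma_\lambda|)$. This is the integral over $B$ of a fixed function of $(\sigma_\lambda,\sigma_\lambda',\sigma_\lambda'')$, which is smooth near the compact set of values of $(\sigma_*,\sigma_*',\sigma_*'')$. Hence $f''=O(\delta^2)$ on $[0,1]$. Also $f'(0)=0$, because $\sigma_*$ is critical. So $\mathcal E(\gamma)-\mathcal E(\sigma_*)=O(\delta^2)$. In particular $\mathcal E(\sigma_*)=E_*$, and
$$
\mathcal E(\gamma)-E_*=O(\delta^2). \tag{12}
$$

**Step 3: $\delta=O(\varepsilon)$.**

*Suppose $a_*=0$.* The curve $\eta_0$ is a great circle, so $L_*$ is a positive integer multiple of $2\pi$. Since $\sqrt2$ is irrational, $L_*\notin\ell(0)\mathbb Z$, and (11) gives $a=O(\varepsilon)$. Now (10) gives $\eta_0(L)-\eta_0(0)=O(\varepsilon)$. The left side has norm $2|\sin\frac12(L-L_*)|$, so $L-L_*=O(\varepsilon)$. Thus $\delta=O(\varepsilon)$.

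*Suppose $a_*\ne0$.* By (11), $N=L_*/\ell(a_*)$ is a positive integer and $L=N\ell(a)+O(\varepsilon)$. Together with (9), this gives
$$
L-L_*=O(\varepsilon+|a-a_*|),\qquad \mathcal E(\gamma)=Nw(a)+O(\varepsilon),\qquad E_*=Nw(a_*).
$$
Comparing with (12), we find $w(a)-w(a_*)=O(\varepsilon+\delta^2)$. Since $w'(a_*)\neq0$, it follows that $a-a_*=O(\varepsilon+\delta^2)$. So $\delta=O(\varepsilon+\delta^2)$, and $\delta\to0$ gives $\delta=O(\varepsilon)$.

In both cases (12) now proves the proposition. ∎

## 4. Estimates along the flow

We return to the flow (6). Constants may depend on the initial curve and on the order of differentiation, but not on $t\in[0,t_{\max})$.

For functions on a circle of length $L$ we use
$$
\|\partial_s^jf\|\le\|f\|^{1-j/l}\,\|\partial_s^lf\|^{j/l}\quad(0\le j\le l),\qquad \|f\|_\infty^2\le L^{-1}\|f\|^2+2\|f\|\,\|f_s\|. \tag{13}
$$
The first is Hölder's inequality for the Fourier coefficients. The second is the fundamental theorem of calculus for $f^2$.

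**Lemma 4.** *For every $m\ge0$, $\|\partial_s^mk\|_\infty\le C_m$.*

*Proof.* Write $k_j=\partial_s^jk$. Fix $m$ and put $Y=(1+\|k_{m+2}\|)^{1/(m+2)}$. Since $\|k\|$ and $1/L$ are bounded, (13) gives
$$
\|k_j\|\le CY^{j}\quad(j\le m+2),\qquad \|k_j\|_\infty\le CY^{j+1/2}\quad(j\le m+1). \tag{14}
$$
Consider products $k_{j_1}\cdots k_{j_r}$ with $r\ge1$ factors and $J=j_1+\dots+j_r$ derivatives. Say that such a product has *type $m$* if $J\le m+2$ and $J+r\le m+5$.

By (7), $\partial_tk_m=-8k_{m+4}+R_m$, where
$$
R_0=-4(k^3+k)_{ss}-4(1+k^2)g,\qquad R_{m+1}=\partial_sR_m-4kg\,k_{m+1}.
$$
By induction, $R_m$ is a linear combination of products of type $m$. Integrating by parts twice,
$$
\frac d{dt}\|k_m\|^2+\|k_m\|^2+16\|k_{m+2}\|^2=\int k_m\,\big(2R_m+4kg\,k_m+k_m\big)\,ds .
$$
The bracket is again a combination of products of type $m$. In each product, estimate one factor of highest order in $L^2$. The others have order at most $m+1$, and we estimate them in $L^\infty$. By (14), the product has $L^2$-norm at most $CY^{J+(r-1)/2}\le CY^{m+3}$, because $2J+r\le2m+7$.

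So the right side is at most $CY^{2m+3}$. Since $2m+3<2(m+2)$, this is at most $16\|k_{m+2}\|^2+C'$. Hence $\frac d{dt}\|k_m\|^2+\|k_m\|^2\le C'$, and $\|k_m\|$ is bounded. This holds for every $m$, so (13) gives the uniform bounds. ∎

**Lemma 5.** *There is $c>0$ such that $\|\partial_s^mg\|_\infty\le C_me^{-ct}$ for every $m\ge0$.*

*Proof.* If $t_{\max}<\infty$, this follows from Lemma 4 with $c=1$. Suppose $t_{\max}=\infty$, and put
$$
h(t)=\mathcal E(\gamma_t)-\lim_{\tau\to\infty}\mathcal E(\gamma_\tau)\ge0,\qquad\text{so that}\quad h'=-4\|g\|^2.
$$
By (7), $h''$ is the integral of a polynomial in the $k_j$. Lemma 4 gives $h''\le K$ for some $K>0$. Taking $\tau=-h'(t)/K$ in $0\le h(t+\tau)\le h(t)+\tau h'(t)+K\tau^2/2$, we get
$$
16\|g\|^4=(h')^2\le2Kh. \tag{15}
$$
In particular $\|g\|\to0$.

It follows that $h\le C\|g\|^2$ for all large $t$. Otherwise there would be times $t_j\to\infty$ at which $h>j\|g\|^2$, contradicting Proposition 3. Thus
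$$
h\le-Ch'\quad\text{for all large }t. \tag{16}
$$
So $h$ decays exponentially, and by (15) so does $\|g\|$. Finally, (13) and Lemma 4 give $\|\partial_s^mg\|^2\le\|g\|\,\|\partial_s^{2m}g\|\le C_m\|g\|$ for every $m$. The second inequality in (13) completes the proof. ∎

## 5. Proof of Theorem 1

By (6) and (7), both $f=q$ and $f=v$ satisfy an equation
$$
\partial_tf=f\,b,\qquad\text{with } b=-2gT\ \text{ and }\ b=4kg\ \text{ respectively}.
$$
By Lemmas 4 and 5 and the Frenet equations, $|\partial_s^mb|\le C_me^{-ct}$ for all $m$ in both cases. The commutator in (7) and the Leibniz rule then give
$$
|\partial_t\partial_s^mf|\le C_me^{-ct}\sum_{j\le m}|\partial_s^jf| .
$$
By Gronwall's lemma at each fixed $x$, every $\partial_s^mq$ and every $\partial_s^mv$ is bounded on $[0,t_{\max})\times B$. Also $|\partial_t\log v|\le Ce^{-ct}$, so $v$ is bounded away from zero. Since $\partial_x=v\,\partial_s$ commutes with $\partial_t$,
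$$
|\partial_t\partial_x^mq|=|(v\,\partial_s)^m(2g\,qT)|\le C_me^{-ct}. \tag{17}
$$
Therefore $q_t$ converges in every $C^m(B)$ as $t\uparrow t_{\max}$. The limit projects to an immersed curve, by the lower bound on $v$. So $X_t=e^{i\varphi}q_t$ converges smoothly to an immersion.

If $t_{\max}$ were finite, we could restart the flow from this immersion. The two pieces would join smoothly, since the equation expresses time derivatives through space derivatives. This contradicts maximality. Hence $t_{\max}=\infty$, and by uniqueness $F_t=X_t\circ P$ for all $t\ge0$.

Let $q_\infty=\lim q_t$, and put $\gamma_\infty=\pi\circ q_\infty$, $X_\infty=e^{i\varphi}q_\infty$ and $F_\infty=X_\infty\circ P$. Integrating (17) over $[t,\infty)$ gives the estimate in (ii). By Lemma 5, $g=0$ on $\gamma_\infty$. So $\gamma_\infty$ is critical, and $F_\infty$ is Willmore by Lemma 2.

For each $t\in[0,\infty]$, the map $Q_t=(u_0,F_t)$ is $P$ followed by the diffeomorphism $(\varphi,x)\mapsto(x,X_t(\varphi,x))$ from $\mathbb T$ onto $M_{\gamma_t}$. It is therefore a $d$-sheeted covering. Since $X_\gamma^{-1}(z)=\gamma^{-1}(\pi(z))\times\{z\}$, we obtain (1), also for $t=\infty$. The equation for $\gamma_t$ is (6). Finally, Lemma 2 gives $\mathcal W(F_t)=d\pi\mathcal E(\gamma_t)$ for $t\in[0,\infty]$, and smooth convergence gives the limit of the energy. ∎

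## 6. The endpoint

The description of the endpoint in [1, Theorem 1.2] follows quickly, now always with exponent $1/2$. Put $W_0=\mathcal W(F_0)$ and $\Lambda(t)=\int_t^\infty\|\partial_\tau F_\tau\|_{L^2(\mu_\tau)}\,d\tau$.

**Corollary 6.**

*(a) The energy gap $\mathcal W(F_t)-\mathcal W(F_\infty)$ decays exponentially, and $\Lambda(t)\le C\big(\mathcal W(F_t)-\mathcal W(F_\infty)\big)^{1/2}$ for large $t$.*

*(b) The area measures $\mu_t$ converge in total variation, and their images $(F_t)_\#\mu_t$ converge in bounded-Lipschitz distance. Each error is at most $2\sqrt{W_0}\,\Lambda(t)$. The varifolds of $F_t$ converge to that of $F_\infty$, whose density at $z$ is $d\,\#\gamma_\infty^{-1}(\pi(z))$.*

*(c) There is a fixed integer matrix $M$ of determinant $d$ such that, for $t\in[0,\infty]$, the metric induced by $F_t$ is flat with marked lattice*
$$
\begin{pmatrix}2\pi&\mathcal A_t/2\\0&L_t/2\end{pmatrix}M\,\mathbb Z^2 .
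$$
*Here $L_t$ is the length of $\gamma_t$, and $\mathcal A_t$ is a continuous choice of its oriented enclosed area, which is defined modulo $4\pi$. We have $(\mathcal A_t,L_t)\to(\mathcal A_\infty,L_\infty)$, so the marked lattices and conformal moduli converge.*

*Proof.* (a) The energy gap is $d\pi h$, and $\|\partial_tF_t\|_{L^2}^2=-d\pi h'$. For large $t$ with $h>0$, (16) gives $\sqrt{-h'}\le-C(\sqrt h)'$, which we integrate. If $h$ reaches zero, the flow is stationary from then on.

(b) Convergence of the measures and varifolds follows from $C^1$ convergence of the immersions. As in [1], the error bounds follow by Cauchy–Schwarz from $\partial_t\,d\mu=-\langle H\nu,\partial_tF\rangle\,d\mu$, $\mu_t(\Sigma)\le W_0$ and $\int H^2d\mu\le4W_0$. The density of an immersed closed surface at a point is the number of preimages, which is given by (1) at $t=\infty$.

(c) The Euclidean coordinates (5) on $\mathbb T$ have periods $(2\pi,0)$ and $(\mathcal A_t/2,L_t/2)$, where $\mathcal A_t=2\int_B\langle\partial_xq_t,iq_t\rangle\,dx$. The form $2\langle dq,iq\rangle$ has exterior derivative $\pi^*\mathrm{vol}_{\mathbb S^2}$, so by Stokes' theorem $\mathcal A_t$ is the enclosed area modulo $4\pi$, as in [12]. Take as columns of $M$ a positively oriented basis of the index-$d$ subgroup $P_*\pi_1(\Sigma)\subset\pi_1(\mathbb T)=\mathbb Z^2$. Convergence follows from that of $q_t$. ∎

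**Scope.** The two facts in (8) concern the particular energy $\int(1+k^2)\,ds$ on the unit sphere, which is the one that Hopf tori produce. We make no claim about the general analytic manifolds treated in [13].

## References

1. M. Ahmedou and R. Jakob, *Hopf reduction and multiplicity-resolved endpoints for the Willmore flow of Hopf tori*, arXiv:2609.26997.
2. M. Ahmedou and R. Jakob, *Geometric endpoints, global trajectories, and Teichmüller projection for the Möbius-invariant Willmore flow*, arXiv:2611.11630.
3. A. Dall'Acqua, T. Laux, C.-C. Lin, P. Pozzi and A. Spener, *The elastic flow of curves on the sphere*, Geom. Flows 3 (2018), 1–13.
4. G. Dziuk, E. Kuwert and R. Schätzle, *Evolution of elastic curves in $\mathbb R^n$: existence and computation*, SIAM J. Math. Anal. 33 (2002), 1228–1245.
5. R. Jakob, *The Willmore flow of Hopf-tori in the 3-sphere*, J. Evol. Equ. 23 (2023), no. 72; arXiv:2002.01006.
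6. R. Jakob, *Corrections to: "The Willmore flow of Hopf-tori in the 3-sphere"*, arXiv:2602.13228.
7. E. Kuwert and R. Schätzle, *Gradient flow for the Willmore functional*, Comm. Anal. Geom. 10 (2002), 307–339.
8. J. Langer and D. A. Singer, *The total squared curvature of closed curves*, J. Differential Geom. 20 (1984), 1–22.
9. J. Langer and D. A. Singer, *Curve-straightening in Riemannian manifolds*, Ann. Global Anal. Geom. 5 (1987), 133–150.
10. C. Mantegazza and L. Martinazzi, *A note on quasilinear parabolic equations on manifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 857–874.
11. C. Mantegazza and M. Pozzetta, *The Łojasiewicz–Simon inequality for the elastic flow*, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2007.16093.
12. U. Pinkall, *Hopf tori in $S^3$*, Invent. Math. 81 (1985), 379–386.
13. M. Pozzetta, *Convergence of elastic flows of curves into manifolds*, Nonlinear Anal. 214 (2022); arXiv:2007.00582.
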